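\documentclass[preprint,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Smallest Hamiltonian for Two or More ``Thermostats'' -- Comments on arXiv 1204.0312 and 1303.6190}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hoover points out [arXiv 1204.0312] that Dettmann's Hamiltonian generates Nos\'e-Hoover motion at one temperature, but has no evident analog for two. Dettmann needs $N+1$ degrees of freedom for $N$ particles. I show that when $M\ge2$ particles of a chain have their own thermostats, every closed-form Hamiltonian for the motion needs $2N+M$. A polynomial Hamiltonian attains this bound. The bound allows for time scaling, noncanonical brackets, and any number of side conditions like Dettmann's ${\cal H}\equiv0$. It applies to harmonic, Fermi-Pasta-Ulam, and $\phi^4$ chains of every length, at all temperatures, for all thermostat rates outside an explicit set of measure zero. The two-particle $\phi^4$ chain at temperatures 0.5 and 1.5 needs exactly six degrees of freedom.
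\end{abstract}

\maketitle

In 1996 Carl Dettmann found a Hamiltonian for the thermostated equations introduced by Nos\'e and Hoover a decade earlier\cite{nose,hoover85,dm}. For $N$ unit masses with potential energy $\Phi(q)$, and with Boltzmann's constant equal to one, it is
$$
{\cal H}_{\rm Dettmann}=s\Big[\ \sum_j\frac{p_j^2}{2s^2}+\Phi(q)+\frac{p_s^2}{2}+NT\ln s\ \Big]\ .
$$
On the surface ${\cal H}_{\rm Dettmann}=0$ the variables $v=p/s$ and $\zeta=p_s$ obey
$$
\dot q=v\ ;\quad \dot v=-\nabla\Phi-\zeta v\ ;\quad \dot\zeta=\sum_jv_j^2-NT\ .
$$
One thermostat therefore costs one extra degree of freedom. Bond, Leimkuhler, and Laird reached the same Hamiltonian by a Poincar\'e transformation\cite{bll}.

Hoover\cite{comment} recalled this in 2012, replying to Campisi, Zhan, Talkner, and H\"anggi\cite{czth}. He added that he saw no way to extend it to the two temperatures needed for heat flow. Hoover and Hoover repeated the observation the next year\cite{hh}. Leimkuhler and Sweet have Hamiltonians with several thermostats\cite{ls}, but these generate different equations, at a single temperature. I know of no earlier proof that a two-temperature analog of Dettmann's Hamiltonian is impossible.

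The smallest test case is the two-particle $\phi^4$ chain of Hoover's comment, with Nos\'e-Hoover thermostats in place of the logarithmic ones:
\begin{equation}\label{two}
\begin{gathered}
\ddot q_1=-q_1^3+q_2-q_1-\zeta_1\dot q_1\ ;\quad \dot\zeta_1=\dot q_1^2-0.5\ ;\\
\ddot q_2=-q_2^3+q_1-q_2-\zeta_2\dot q_2\ ;\quad \dot\zeta_2=\dot q_2^2-1.5\ .
\end{gathered}
\end{equation}
Dettmann's pattern suggests four degrees of freedom. Six are enough, by the old device of doubling the variables\cite{bateman}: any equations $\dot X_i=Y_i(X)$ follow from
\begin{equation}\label{double}
{\cal H}_{\rm doubled}=\sum_iP_iY_i(X)\ .
\end{equation}
I will show that five are not enough, and that doubling is likewise the best possible for longer chains.

Consider $N$ particles. Those in a set ${\cal T}$ of $M\ge2$ sites, including site 1, each have a thermostat. The remaining ``Newtonian'' sites, if any, are consecutive. The $2N+M$ equations are
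\begin{equation}\label{nh}
\dot q_j=v_j\ ;\quad \dot v_j=-\frac{\partial\Phi}{\partial q_j}-\zeta_jv_j\ ;\quad
\dot\zeta_a=\theta_a\Big[\ \frac{v_a^2}{T_a}-1\ \Big]\quad(a\in{\cal T})\ ,
\end{equation}
with $\zeta_j\equiv0$ at Newtonian sites. The temperatures $T_a$ and rates $\theta_a$ are positive. The convention in (\ref{two}) is $\theta_a=T_a$. The usual heat-flow problem has ${\cal T}=\{1,N\}$.

Call a real polynomial $\Phi$ a {\it chain potential} if it has a critical point $q^*$, real or complex, where the Hessian $K$ is real, definite (of either sign), and tridiagonal, with every $K_{j,j+1}\ne0$. Harmonic, Fermi-Pasta-Ulam, and $\phi^4$ chains with fixed ends qualify, with $q^*=0$. So does the $\phi^4$ chain with free ends, as Section I shows.

Next I need a wide meaning for ``Hamiltonian''. A {\it Hamiltonian description} of (\ref{nh}), with $m$ degrees of freedom, consists of the following real-analytic objects near a point of $\mathbb R^{2m}$:
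\begin{itemize}
\item a symplectic form $\Omega$, canonical or not, and a Hamiltonian ${\cal H}$;
\item any number of side conditions with independent differentials (possibly none), defining an invariant manifold $\Sigma$;
\item functions $(q,v,\zeta)$, with independent differentials on $\Sigma$, which obey (\ref{nh}) there after division of all their time derivatives by a common nonzero function.
\end{itemize}
The description is {\it closed-form} if it is differentially algebraic. That is, the coordinates, the functions and coefficients just listed, and all their partial derivatives generate a field of finite transcendence degree. This admits every finite formula made from algebraic, exponential, logarithmic, trigonometric, Bessel, or elliptic functions, by composition and by solving equations implicitly. It does not admit the gamma function. The constructions of Nos\'e, Dettmann, and Dettmann and Morriss are all closed-form.

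The last ingredient is a nonresonance condition. Let $\omega_j^2$ and $\varphi_j$ be the eigenvalues (possibly negative) and real orthonormal eigenvectors of the Newtonian block of $K$. For $a,b\in{\cal T}$ put
$$
\gamma_{aj}=(K\varphi_j)_a\ ;\quad \hat K_{ab}=K_{ab}-\sum_j\gamma_{aj}\gamma_{bj}/\omega_j^2\ ,
$$
where $\varphi_j$ is extended by zero. Define $2N$ {\it exponents} $\mu$:
\begin{itemize}
\item the $M$ ``fast'' exponents $-K_{aa}/\theta_a$;
\item the $M$ ``slow'' exponents $\lambda_i$, the eigenvalues of the matrix $(\hat K_{ab}/\theta_a)$;
\item the ``oscillating'' exponents $\nu_j=\sum_a\gamma_{aj}^2/(2\omega_j^2\theta_a)$, each listed twice.
\end{itemize}
The rates are {\it nonresonant} if they are distinct and none of the following is an integer: $2\lambda_i$; $\lambda_i-\lambda_j$ with $i\ne j$; a sum of $k$ entries of the list, with $2\le k\le2N-2$.

\medskip\noindent{\bf Theorem.} {\it Let $\Phi$ be a chain potential, let the temperatures be arbitrary, and let the rates be nonresonant. Every closed-form Hamiltonian description of (\ref{nh}) has}
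$$
m\ \ge\ 2N+M\ ,
$$
{\it and the polynomial Hamiltonian (\ref{double}) attains this bound. The resonant rates form a set of Lebesgue measure zero that does not depend on the temperatures. The rates in (\ref{two}) are nonresonant.}\medskip

The springs matter. Uncoupled oscillators are described by a sum of Dettmann Hamiltonians, each set equal to zero. Closed form matters too. Any flow has a local analytic description with about half as many degrees of freedom as variables: use the initial data as conserved canonical coordinates, and add a clock. That recipe requires the general solution. Explicit time dependence can save at most one degree of freedom, since time and energy can be adjoined as a canonical pair.

The Theorem says nothing about resonant rates, which include equal rates, or about one friction coefficient shared by several particles.

The proof occupies four addenda and uses no numerical work. It examines small motions about a solution in which all the particles are at rest. Applying differential Galois theory to such variational equations is the method of Morales-Ruiz, Ramis, and Sim\'o\cite{mrs}. Casale\cite{casale}, and Casale and Weil\cite{cw}, used it to show that the Galois pseudogroup of a nonlinear equation, in the sense of Umemura and Malgrange\cite{um}, is large. Section III follows their idea. What I add is the calculation for thermostated chains and the passage to a sharp bound on $m$. A by-product is that (\ref{nh}) has no nonconstant closed-form first integral. Mahdi and Valls\cite{mv} studied Darboux integrals for the single oscillator.

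\section{Addendum on the Resonances}

How restrictive are the hypotheses? Recall that a real symmetric tridiagonal matrix with nonzero off-diagonal entries has simple eigenvalues, and that its eigenvectors have nonzero end components. Thus the $\omega_j^2$ are distinct, and each $\nu_j$ is nonzero, with the sign of $K$.

The Schur complement $\hat K$ is definite, with the sign of $K$. It is again tridiagonal with nonzero off-diagonal entries. Indeed, eliminating the Newtonian block links only its two neighbors, through the nonzero corner entry of its inverse. So the $\lambda_i$ are real and distinct, and have the sign of $K$. Taking a trace shows that the $2N$ exponents sum to zero.

Put $\epsilon_a=1/\theta_a$. Every quantity in the nonresonance condition is analytic and homogeneous of degree one on the positive orthant of $\epsilon$. Unless it vanishes identically, it takes integer values only on a null set. Certainly $2\lambda_i$ and $\lambda_i-\lambda_j$ do not vanish.

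Suppose that a nonempty proper subset of the exponents has a sum that vanishes identically. Passing to the complement if necessary, assume that the subset omits the slow exponent of largest modulus. The fast and oscillating exponents are linear in $\epsilon$, so the sum of the slow exponents in the subset is linear too. This sum tends to zero on each coordinate axis, where only the omitted slow exponent survives. It is therefore zero, and the subset has no slow exponents.

The oscillating exponents contribute at most $|K_{aa}-\hat K_{aa}|<|K_{aa}|$ to the modulus of the coefficient of $\epsilon_a$. They cannot cancel a fast exponent, so the subset has none of those either. The remaining $\nu_j$ share one sign, which is a contradiction. Hence the resonant rates have measure zero.

Now take the $\phi^4$ chain with free ends,
$$
\Phi=\tfrac14\sum_{j=1}^Nq_j^4+\tfrac12\sum_{j=1}^{N-1}(q_{j+1}-q_j)^2\ .
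$$
Let $L$ be the matrix of the form $\sum(z_j+z_{j+1})^2$, and maximize $\frac12z^TLz-\frac14\sum z_j^4$. The maximum is positive, and is attained at some $z\ge0$ with $(Lz)_j=z_j^3$. A zero component would force its neighbors to vanish, so $z>0$.

Then $q_j^*=i(-1)^jz_j$ is a critical point of $\Phi$. Up to changes of sign of the coordinates, its Hessian is $L-3\,{\rm diag}(z_j^2)$. This symmetric matrix has nonnegative off-diagonal entries and sends the positive vector $z$ to the negative vector $(-2z_j^3)$. By the Perron-Frobenius theorem it is negative definite. So $\Phi$ is a chain potential.

For (\ref{two}) this gives $z_j^2=2$, $K_{11}=K_{22}=-5$, and $K_{12}=-1$. The exponents are
$$
10\ ,\quad \frac{10}{3}\ ,\quad \frac{-20+4\sqrt7}{3}\ ,\quad \frac{-20-4\sqrt7}{3}\ .
$$
Sums of two of them are $\pm40/3$ or irrational. Also $2\lambda_i$ and $\lambda_1-\lambda_2$ are irrational. These rates are nonresonant.

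\section{Addendum on Small Motions}

When all the particles rest at $q^*$, the friction coefficients decrease linearly with time. Use the first of them as a clock, and set
$$
\tau=-\zeta_1/\theta_1\ ;\quad \zeta_a=\theta_a(c_a+w_a-\tau)\ ;\quad x=q-q^*\ .
$$
Here $c_1=w_1=0$. Take all the constants $c_a$ to be zero except one, $c_b$ with $b\ne1$. Choose $c_b$ real, with $\theta_bc_b$ nonzero and outside the rational span of the $i\omega_j$.

Write $u=(x,v)\in V=\mathbb C^{2N}$ and $y=(u,w)$. The vector $y$ has
$$
d=2N+M-1\ \ge\ 5
$$
components. Let $E_a$ be the projector on the component $v_a$, and let a prime denote $d/d\tau$. Since $\dot\tau=1-v_1^2/T_1$, equations (\ref{nh}) become a rational system $y'=F(\tau,y)$:
\begin{equation}\label{red}
\begin{aligned}
u'&=Au-\sum_{a\ne1}\theta_aw_aE_au+(\text{terms quadratic in }u)+O(|y|^3)\ ;\\
w_a'&=u^TQ_au+O(|y|^3)\ ;\qquad Q_a=E_a/T_a-E_1/T_1\ .
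\end{aligned}
\end{equation}
The Taylor coefficients of $F$ at $y=0$ are polynomials in $\tau$, and
$$
A=A_0+\tau A_1\ ;\quad A_1=\sum_a\theta_aE_a\ ;\quad
A_0=\begin{pmatrix}0&I\\-K&0\end{pmatrix}-\theta_bc_bE_b\ .
$$

I use these standard facts about a linear system over $\mathbb C(\tau)$\cite{vdps}. The differential automorphisms of the field generated by a fundamental matrix form a linear algebraic group, the Galois group. Its Lie algebra acts by derivations of that field. The Galois correspondence holds; in particular the fixed elements are the rational functions. Invariant subspaces of solutions correspond to subsystems defined over $\mathbb C(\tau)$. Finally, let the formal solutions at infinity carry exponential factors $e^{g_j}$. Then, in a suitable basis, the group contains the ``exponential torus'': the diagonal maps given by all characters of the additive group generated by the $g_j$.

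\medskip\noindent{\bf Lemma 1.} {\it The Galois group of $u'=Au$ is $GL(V)$.}

\medskip\noindent{\bf Lemma 2.} {\it Let $E=\sum_a\alpha_aE_a\ne0$. No polynomial matrix $R$ satisfies $R'+A^TR+RA=E$. If $\alpha_1=0$, no polynomial matrix $B$ satisfies $B'-[A,B]=E$.}\medskip

Both follow from the formal solutions at $\tau=\infty$. The splitting lemma\cite{wasow} says that a formal transformation $I+O(1/\tau)$ separates blocks belonging to distinct eigenvalues of the leading matrix at an irregular singular point. Applied to $A_1$, it separates each thermostated velocity,
$$
v_a'=\Big[\ \theta_a(\tau-c_a)-\frac{K_{aa}}{\theta_a\tau}+O(\tau^{-2})\ \Big]v_a\ .
$$
In the remaining block $x_a'=(Kx)_a/(\theta_a\tau)$, and the Newtonian equations are unchanged, up to coefficients $O(\tau^{-2})$. Put $\eta_j=\varphi_j\cdot x+\sum_a\gamma_{aj}x_a/\omega_j^2$ and $p_j=\varphi_j\cdot v$. To the same accuracy,
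$$
x_a'=\frac{(\hat Kx)_a+\sum_j\gamma_{aj}\eta_j}{\theta_a\tau}\ ;\quad
\eta_j'=p_j+\sum_a\frac{\gamma_{aj}}{\omega_j^2}\,x_a'\ ;\quad p_j'=-\omega_j^2\eta_j\ .
$$
A second splitting separates the eigenvalues $\pm i\omega_j$ and $0$. The coefficient of $\eta_j$ in $\eta_j'$ is $2\nu_j/\tau$, and each of the two modes receives half of it. The last block has a regular singular point with residue $(\hat K_{ab}/\theta_a)$. Its eigenvalues do not differ by integers, so it too can be diagonalized.

Absorbing the scalar terms $O(\tau^{-2})$ gives a formal power series $G$ in $1/\tau$, with $G(\infty)$ invertible, such that $u=G\tilde u$ yields
\begin{equation}\label{formal}
\tilde u_j'=(g_j'+\mu_j/\tau)\,\tilde u_j\ .
\end{equation}
Here $g_j'$ is $\theta_a(\tau-c_a)$ for fast modes, $\pm i\omega_j$ for oscillating modes, and zero for slow modes. The matrix $G(\infty)$ sends the fast basis vectors to the $v_a$ axes, and the other basis vectors into the kernel of $A_1$.

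\medskip\noindent{\it Proof of Lemma 1.} The group is connected, because an algebraic function that is meromorphic on all of $\mathbb C$ is rational.

Suppose that there is an invariant subspace of dimension $k$, with $0<k<2N$. The $k$th exterior power of the system then has a solution $h(\tau)p(\tau)$. Here $p$ is a vector of polynomials without a common zero, and $h'/h$ is rational. Nonzero solutions are entire and nowhere zero, so $h=e^g$ with $g$ a polynomial.

Transform by $G$. A nonzero component of $p$ becomes a Laurent series $\tilde p$ in $1/\tau$, with
$$
\tilde p\,'/\tilde p=\sum_{j\in S}(g_j'+\mu_j/\tau)-g'
$$
for some set $S$ of $k$ modes. The left side is an integer divided by $\tau$, plus $O(\tau^{-2})$. So $g'=\sum_Sg_j'$, and $\sum_S\mu_j$ is an integer.

By nonresonance $k$ is $1$ or $2N-1$. In the latter case the dual system has an invariant line, and the same argument applies to it. The single mode involved must be fast, since neither $2\lambda_i$ nor $2\nu_j$ is an integer.

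Write $\Theta={\rm diag}(\theta_j)$ and $C={\rm diag}(c_j)$, both zero at Newtonian sites. If $k=1$, the equation
$$
x''+\Theta(C-\tau)x'+Kx=0
$$
has a nonzero solution that decays like a Gaussian along the imaginary axis. Its Fourier transform along that axis is entire, so there is a first nonzero moment $I_n=\int\tau^nx\,d\tau$. Multiplying the equation by $\tau^n$ and integrating by parts gives $[K+(n+1)\Theta]I_n=0$. Then $-(n+1)$ is a slow exponent, contrary to nonresonance.

If $k=2N-1$, the adjoint equation $z''-[\Theta(C-\tau)z]'+Kz=0$ has a solution decaying like a Gaussian along the real axis. The same calculation gives $(K-n\Theta)I_n=0$, which is again excluded. So the group, and hence its Lie algebra $\mathfrak g$, acts irreducibly.

By the choice of $c_b$, the polynomial $g_b$ of the fast mode at site $b$ is outside the rational span of the other $g_j$. The exponential torus therefore puts a rank-one projector $e\otimes\ell$ into $\mathfrak g$. The rest is Kostant's argument\cite{katz}.

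Split $\mathfrak g$ into eigenspaces of ${\rm ad}(e\otimes\ell)$. The eigenspace for $-1$ is $V_-\otimes\ell$, for a subspace $V_-\subset\ker\ell$. The eigenspace for $0$ preserves $\mathbb Ce$ and $V_-$, and that for $+1$ maps $V$ into $\mathbb Ce$. Thus $\mathbb Ce+V_-$ is invariant, and $V_-=\ker\ell$. Dually, the eigenspace for $+1$ is as large as possible. These two eigenspaces generate $sl(V)$, and the projector has nonzero trace. $\square$

\medskip\noindent{\it Proof of Lemma 2.} Suppose that Laurent series in $1/\tau$ satisfy $f'+(g'+\mu/\tau)f=h$. Comparing leading terms gives $f=O(h/g')$ if the polynomial $g'$ is nonzero. It gives $f=O(\tau h)$ if $g'=0$ and $\mu$ is not an integer.

The entries of $G^TEG$ and $G^{-1}EG$ are $O(1)$. They are $O(\tau^{-2})$ when neither index is fast, by the form of $G(\infty)$.

The $(i,j)$ entry of $G^TRG$ satisfies such a scalar equation, with $g'=g_i'+g_j'$ and $\mu=\mu_i+\mu_j$. If either mode is fast, $g'$ has degree one. If $g'=0$, then $\mu$ is $2\nu_j$ or a sum of two slow exponents, possibly equal, and is not an integer. In every case the entry is $O(1/\tau)$. A polynomial $R$ must therefore vanish, contradicting $E\ne0$.

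For $G^{-1}BG$, differences replace sums. The $\theta_a$ are distinct, the $\omega_j^2$ are distinct, and the $\lambda_i$ do not differ by integers. So the off-diagonal entries are again $O(1/\tau)$. The diagonal entries are integrals of those of $G^{-1}EG$, which is diagonal at $\tau=\infty$. It follows that $B=\tau E+O(1)$, and so $B=B_0+\tau E$ with $B_0$ constant. The equation now says $[A,B]=0$, or
$$
[A_0,B_0]=0\ ;\quad [A_1,B_0]+[A_0,E]=0\ .
$$
Let $e$ be the unit vector along $v_1$. Then $A_0e$ is the unit vector along $x_1$, and $[A_0,E]e=0$ because $\alpha_1=0$. Hence $A_1B_0e=\theta_1B_0e$, so $B_0e$ is a multiple of $e$.

The vector $e$ is cyclic for $A_0$. Since every $K_{j,j+1}\ne0$, an invariant subspace containing it contains, in turn, the axes of $x_1,v_2,x_2,\dots,v_N,x_N$. So $B_0$ is a scalar, and $[A_0,E]=0$. But the $(x_a,v_a)$ entry of $[A_0,E]$ is $\alpha_a$. $\square$

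\section{Addendum on the Initial Conditions}

How complicated is the dependence of the motion on its initial data? Fix any $\tau_0$, and let $\psi(\tau,y)$ solve (\ref{red}) with $\psi(\tau_0,y)=y$. Its Taylor coefficients in $\tau-\tau_0$ are rational functions of $y$. Its Taylor coefficients in $y$, at $y=0$, are entire functions of $\tau$. Let
$$
n_r=\binom{r+d}{d}
$$
be the number of monomials of degree at most $r$ in $y$. The $r$-jet of $\psi$ with respect to $y$ has $dn_r$ components.

\medskip\noindent{\bf Lemma 3.} {\it For every $r\ge1$, at least $dn_r-n_{r-1}$ of the derivatives $\partial_y^\alpha\psi_i$, $|\alpha|\le r$, are algebraically independent over $\mathbb C(\tau,y)$.}\medskip

This is the count that a general volume-preserving map would give.

\medskip\noindent{\it Proof.} The Taylor coefficients of $\psi$ through order $r$ at $y=0$ generate the solution field of a linear system with polynomial coefficients. It is the system satisfied by the substitution $f\mapsto f\circ\psi$ on polynomials modulo degree $r+1$. Its Galois group $\Gamma_r$ acts by $\psi\mapsto\psi\circ g$, with $g$ an $r$-jet fixing the origin. The maps $\Gamma_{r+1}\to\Gamma_r$ are onto.

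The inverse limit $\mathfrak L$ of the Lie algebras is a Lie algebra of formal vector fields. Each $\xi\in\mathfrak L$ defines a derivation $\delta_\xi$, over $\mathbb C(\tau)$, of the field generated by all the Taylor coefficients:
\begin{equation}\label{der}
\delta_\xi\psi=(\partial\psi/\partial y)\,\xi\ .
\end{equation}

{\it Step 1: terms of degree one and two.} I claim that the lowest-order terms of elements of $\mathfrak L$ include
\begin{equation}\label{gen}
(Xu)\cdot\partial_u\ ,\qquad w_a(Xu)\cdot\partial_u\ ,\qquad P(u)\,\partial_{w_a}\ ,
\end{equation}
for all traceless $X$, all quadratic forms $P$, and all $a\ne1$ in ${\cal T}$. Lemma 1 gives the first family, since $\Gamma_1=GL(V)$, acting trivially on $w$.

The kernel $\mathfrak n$ of $\Gamma_2\to\Gamma_1$ is a linear space of quadratic vector fields, stable under $GL(V)$. The second and third families span, respectively, all the copies of the irreducible modules $sl(V)$ and $S^2V^*$ among quadratic fields. To see this, sort the fields by their weight under scalars. Weight $-2$ is exactly the third family, and weight $0$ is the second family plus trivial modules.

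Let $U$ be the fundamental matrix of $u'=Au$ with $U(\tau_0)=I$, and write
$$
\psi={\rm diag}(U,I)\,[\ y+\chi(\tau,y)\ ]+O(|y|^3)\ ,
$$
with $\chi$ quadratic in $y$. By (\ref{red}), $\chi$ contains terms $(u^TP_au)\partial_{w_a}$ and $w_a(S_au)\cdot\partial_u$, where
$$
P_a'=U^TQ_aU\ ;\quad S_a'=-\theta_aU^{-1}E_aU\ .
$$
An element of $\mathfrak n$ acts by adding itself to $\chi$.

Suppose that $\mathfrak n$ does not contain both families. By Schur's lemma, it fixes either a nontrivial combination $P$ of the $P_a$, or the traceless part of a nontrivial combination $S$ of the $S_a$. The trace of $S$ is linear in $\tau$, so in the second case $S$ itself is fixed.

A Galois automorphism $U\mapsto Ug$ acts by $P\mapsto g^TPg+{\rm const}$, or by $S\mapsto g^{-1}Sg+{\rm const}$. This affine action factors through $GL(V)$. That group is reductive, so the action has a fixed point. Subtracting it from $P$ or $S$ removes the constants.

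Then $R=U^{-T}PU^{-1}$, or $B=USU^{-1}$, is fixed by the Galois group. It is rational and entire, and so is a polynomial. It solves one of the two equations excluded by Lemma 2. This proves the claim.

{\it Step 2: brackets.} Let $\mathfrak h$ be the Lie algebra generated by (\ref{gen}). Every nonzero homogeneous element of $\mathfrak h$ is the lowest-order term of an element of $\mathfrak L$. Write $\partial_k=\partial/\partial u_k$.

For distinct $j,k,l$,
$$
[\,w_au_l\partial_j,\ w^\beta u_j\partial_k\,]=w_aw^\beta u_l\partial_k\ .
$$
So $\mathfrak h$ contains every $w^\beta u_l\partial_k$ with $l\ne k$. If $f$ and $P$ do not depend on $u_k$, then
$$
[\,P\partial_{w_a},\ f\partial_k\,]=P\,(\partial f/\partial w_a)\,\partial_k\ .
$$
By induction $\mathfrak h$ contains $f\partial_k$ for every polynomial $f$ that is odd in $u$ and independent of $u_k$. Finally, if $w^\beta$ does not involve $w_a$,
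$$
[\,w^\beta u_l^{2i+1}\partial_k,\ u_ku_l\partial_{w_a}]=w^\beta u_l^{2i+2}\partial_{w_a}\ .
$$
Symmetric powers of $V^*$ are irreducible under $sl(V)$. So $\mathfrak h$ contains $f\partial_{w_a}$ for every polynomial $f$ that is even in $u$, vanishes at $u=0$, and is independent of $w_a$.

Take a point $y_*$ at which no $u_l$ vanishes. Parity in $u$, and vanishing at $u=0$, put no restriction on a finite jet at $y_*$. The closure of $\mathfrak h$ among formal vector fields at $y_*$ therefore contains every ``shear'' $f\,\partial/\partial y_i$ with $f$ independent of $y_i$.

Shears generate all divergence-free fields, as in Anders\'en's work\cite{andersen}. Indeed they include the constant fields and generate $sl_d$. The divergence-free fields of each positive degree form an irreducible $sl_d$ module, and it contains a nonzero shear. Thus the $r$-jets of $\mathfrak h$ at $y_*$ span a space of dimension at least $dn_r-n_{r-1}$.

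{\it Step 3: counting.} By Step 2, for suitable homogeneous $h\in\mathfrak h$, the matrix $(\partial^\alpha h_i)$ has a nonzero minor of size $dn_r-n_{r-1}$. This minor is homogeneous. It is the lowest-order term of the corresponding minor of $(\partial^\alpha\xi_i)$, where the $\xi\in\mathfrak L$ have lowest-order terms $h$. So that minor is nonzero too.

Extend each $\delta_\xi$ coefficientwise to series in $y$, and then to their quotients. It annihilates $\mathbb C(\tau,y)$. By (\ref{der}) and Leibniz's rule, the matrix $(\delta_\xi\partial^\alpha\psi_i)$ is obtained from $(\partial^\alpha\xi_i)$ by an invertible block-triangular transformation. Its rank is therefore at least $dn_r-n_{r-1}$. By the Jacobian criterion, that many of the $\partial^\alpha\psi_i$ are algebraically independent. $\square$

\section{Addendum on the Poisson Brackets}

Why should Lemma 3 force a doubling? A smaller Hamiltonian would supply a geometric structure carried along by the flow. Its closed form would then impose more relations on the derivatives of $\psi$ than Lemma 3 allows.

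Suppose that a closed-form description is given. Restrict the coordinates, the data, and all their derivatives to $\Sigma$. Algebraic relations survive restriction, so these functions generate a field ${\cal F}$ of finite transcendence degree $\kappa$ over $\mathbb C$. By the chain rule, ${\cal F}$ is closed under partial derivatives with respect to any coordinates on $\Sigma$ taken from ${\cal F}$.

Move the base point so that $v_1^2\ne T_1$ and so that the finitely many ranks used below are locally constant. Let $\tau_0$ be the value of $\tau$ there. Rescale the flow on $\Sigma$ so that $\tau'=1$. It carries the slices $\Sigma_\tau$ to one another and covers $\psi$. On each slice $y$ is a submersion, with fibers of some dimension $f$. The constant complex shift in the definition of $y$ plays no role here.

{\it Step 1: an upper bound.} Let $\Lambda$ assign to each point of $\Sigma$ a scalar, a bivector in $y$-space, or a subspace of $y$-space. Assume that its coordinates lie in ${\cal F}$, and that it is carried along the flow by the natural action of $\partial\psi/\partial y$.

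The image ${\cal S}_\tau$ of $\Sigma_\tau$ under $(y,\Lambda)$ is a submanifold. Its fibers over $y$ have dimension at most $f$, and $\psi$ carries ${\cal S}_{\tau_0}$ to ${\cal S}_\tau$. Write ${\cal S}_\tau$ as a graph over $y$ and some of the coordinates of $\Lambda$. Let $J$ be its jet at the moving point, of order $r-1$, or of order $r$ if $\Lambda$ is a scalar.

The coordinates of $J$ lie in ${\cal F}$. Also $J$ is obtained from its initial value $J_0$ by the algebraic action of the $r$-jet of $\psi$. Let ${\cal G}_r$ be the group of invertible $r$-jets fixing the initial $y$, so that $\dim{\cal G}_r=dn_r-d$. Let $\varrho_r$ be the dimension of the ${\cal G}_r$ orbit of $J_0$ at the base point. I claim that
\begin{equation}\label{upper}
\varrho_r\le n_{r-1}+\kappa\qquad\text{for every }r\ .
\end{equation}

Let ${\cal C}$ be the field of complex-valued meromorphic germs on $\Sigma_{\tau_0}$. It contains the coordinates of $J_0$, and also the field $\mathbb C(y)$ of rational functions of the initial data. Expand everything along the flow, as series in $\tau-\tau_0$ with coefficients in ${\cal C}$.

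The series $\partial^\alpha\psi_i$ have coefficients in $\mathbb C(y)$. Such series, if algebraically independent over $\mathbb C(y)$, remain so over ${\cal C}$: expand the coefficients of a supposed relation in a basis of ${\cal C}$ over $\mathbb C(y)$. By Lemma 3, the Zariski closure over ${\cal C}$ of the $r$-jet of $\psi$ has dimension at least $dn_r-n_{r-1}$.

Map this closure by its action on $J_0$. The image has dimension at most $\kappa$, because $J$ has coordinates in ${\cal F}$. Each fiber lies in a coset of the stabilizer of $J_0$. The orbit dimension over ${\cal C}$ is at least its value at the base point, so the fibers have dimension at most $dn_r-d-\varrho_r$. Therefore
$$
dn_r-n_{r-1}\le\kappa+dn_r-d-\varrho_r\ ,
$$
which proves (\ref{upper}).

{\it Step 2: the energy can be fixed.} Suppose that $\Lambda=h(\tau,y)$ is a nonconstant first integral of (\ref{red}). Its $y$-gradient is nonzero at a generic base point. The orbit of its $r$-jet consists of all jets with the same value and nonzero gradient, so $\varrho_r=n_r-1$. This contradicts (\ref{upper}), since $n_r-n_{r-1}\to\infty$. Step 1 did not use the symplectic form, so this also proves the by-product announced above.

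Consequently, if ${\cal H}$ is not constant on $\Sigma$, it is not a function of $(\tau,y)$ there. At a generic point its differential is then independent of those of $(\tau,y)$. Adding the side condition ${\cal H}={\rm const}$ gives another closed-form description, with the same $m$. From now on let ${\cal H}$ be constant on $\Sigma$.

{\it Step 3: a lower bound.} Let $\Lambda$ be a bivector or a subspace. Let $Z$ be the tangent space to the fiber of ${\cal S}_{\tau_0}$ at the base point, so that $\dim Z\le f$. For a $d\times d$ matrix $X$, let $b(X)$ be its infinitesimal action on the base value of $\Lambda$, taken modulo $Z$. I show that the following is impossible:
\begin{equation}\label{pair}
b(e_1\otimes\ell)\text{ and }b(e_2\otimes\ell)\text{ are independent, for some vectors }e_1,e_2\text{ and covector }\ell\ .
\end{equation}

Measure $y$ from its base value. Consider the fields $\xi=f_1e_1+f_2e_2$, where the $f_i$ are polynomials of degree at most $r$, divisible by $\ell(y)$, and without linear terms. They form a space of dimension $2(n_{r-1}-1)$, and their lifts vanish at the base point of ${\cal S}_{\tau_0}$.

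Take a nonzero such $\xi$, and let $\xi_j$ be its lowest-order part, of degree $j\le r$. Along ${\cal S}_{\tau_0}$, the normal component of the lifted field has $b(\partial\xi_j/\partial y)$ as its term of degree $j-1$. Write $\xi_j=\ell^k(g_1e_1+g_2e_2)$, with $k\ge1$ as large as possible. Then
$$
b(\partial\xi_j/\partial y)=k\,\ell^{k-1}[\ g_1b(e_1\otimes\ell)+g_2b(e_2\otimes\ell)\ ]\pmod{\ell^k}\ .
$$
If (\ref{pair}) holds, this is nonzero, so $\xi$ moves $J_0$. Hence $\varrho_r\ge2(n_{r-1}-1)$, which contradicts (\ref{upper}) for large $r$.

{\it Step 4: too few degrees of freedom imply (\ref{pair}).} Suppose that $m<2N+M$, that is, $m\le d$.

The Hamiltonian vector field lies in the kernel of the closed form $\Omega|_\Sigma$. So the rescaled flow preserves the restriction of $\Omega$ to the slices. Each slice lies in a common level set of ${\cal H}$ and $\tau$. That level set is symplectic, of dimension $2m-2$, because $\{\tau,{\cal H}\}\ne0$.

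Let ${\cal K}$ be the kernel of $\Omega$ on the tangent space of the slice, and let $k=\dim{\cal K}$. The slice has dimension $d+f$, and ${\cal K}$ lies in its symplectic complement. Thus $d+f+k\le2m-2$, and
\begin{equation}\label{small}
f+k\le d-2\ .
\end{equation}

First suppose that $dy({\cal K})\ne0$. Take $\Lambda=dy({\cal K})$, a subspace of dimension $k'\le k$. Its coordinates are found by linear algebra over ${\cal F}$, and it is carried by the flow. Choose $\ell$ not vanishing on $\Lambda$. As $e$ varies, the infinitesimal motions of $\Lambda$ under $e\otimes\ell$ fill a space of dimension $d-k'$. By (\ref{small}) this is at least $f+2$. So (\ref{pair}) holds.

Otherwise $dy({\cal K})=0$. The $dy_i$ then descend to the symplectic quotient of the slice's tangent space by ${\cal K}$. Take for $\Lambda$ the matrix of their Poisson brackets. It too has entries in ${\cal F}$ and is carried by the flow. It is nonzero, because $d$ independent covectors cannot be in involution in a symplectic space of dimension at most $2d-2$.

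A nonzero bivector has rank at least two. Choose $\ell_1,\ell_2$ whose contractions $a_1,a_2$ with $\Lambda$ are independent. The action of $e\otimes\ell_i$ on $\Lambda$ is $e\wedge a_i$. As $e$ varies, this fills a space $W_i$ of dimension $d-1$, and $W_1\cap W_2$ is the line through $a_1\wedge a_2$.

If (\ref{pair}) failed for both $\ell_1$ and $\ell_2$, each $W_i$ would meet $Z$ in dimension at least $d-2$. But $\dim Z\le d-2$ by (\ref{small}). So $Z$ would have dimension $d-2\ge3$ and lie in the line $W_1\cap W_2$, which is absurd. Again (\ref{pair}) holds.

Both cases contradict Step 3. Hence $m\ge2N+M$. The Hamiltonian (\ref{double}) has exactly this many degrees of freedom, with no side conditions and no time scaling. Together with Section I, this proves the Theorem. $\square$

\end{document}
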